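\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\field}{\mathbf k}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}

\title[Instanton sheaves and the Koszul complex]{Instanton sheaves and the Koszul complex}
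\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antonelli and Casnati characterized $h$--instanton sheaves on a projective scheme by finitely many cohomological conditions, and also by their direct images under finite morphisms to a projective space. We give a short proof of their theorem, based on one diagram chase in the Koszul complex. It uses no hyperplane sections, no induction on the dimension and no monads. From the same chase we obtain their theorems on the free resolution, the slope and the monad of an instanton, each under weaker hypotheses.
\end{abstract}

\maketitle

\section{Introduction}
Several classes of coherent sheaves are defined by asking that a region of the cohomology table be zero. Two examples are the Ulrich sheaves of \cite{ESW} and the instanton sheaves on $\bP^n$ of \cite{Ja}. V. Antonelli and G. Casnati introduced the following common generalization.

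\begin{definition}[see {\cite[Definition 1.3]{AC}}]
\label{dInstanton}
Let $\cO_X(h)$ be an ample and globally generated line bundle on a projective scheme $X$ of dimension $n\ge1$.

An {\sl $h$--instanton sheaf} with {\sl defect} $\delta\in\{0,1\}$ and {\sl quantum number} $k$ is a coherent sheaf $\cE\ne0$ on $X$ such that:
\begin{itemize}
\item[(a)] $h^0\big(\cE(-(t+1)h)\big)=h^n\big(\cE((\delta-n+t)h)\big)=0$ for $t\ge0$;
\item[(b)] $h^i\big(\cE(-(i+t+1)h)\big)=h^{n-i}\big(\cE((\delta-n+i+t)h)\big)=0$ for $1\le i\le n-2$ and $t\ge0$;
\item[(c)] $\delta h^i\big(\cE(-ih)\big)=0$ for $2\le i\le n-2$;
\item[(d)] $h^1\big(\cE(-h)\big)=h^{n-1}\big(\cE((\delta-n)h)\big)=k$;
\item[(e)] $\delta\big(\chi(\cE)-(-1)^n\chi(\cE(-nh))\big)=0$.
\end{itemize}
\end{definition}

Their theory rests on the characterization below, which extends the one given in \cite{ESW} for Ulrich sheaves. Our main purpose is to simplify its proof. In \cite{AC} the scheme $X$ is irreducible, but we will not need this.

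\begin{theorem}[see {\cite[Theorem 1.4]{AC}}]
\label{tMain}
Let $\cO_X(h)$ be an ample and globally generated line bundle on a projective scheme $X$ of dimension $n\ge1$.

Fix $\delta\in\{0,1\}$ and an integer $k\ge0$. For a coherent sheaf $\cE$ on $X$, these four assertions are equivalent.
\begin{enumerate}
\item $\cE$ is an $h$--instanton sheaf having defect $\delta$ and quantum number $k$.
\item $\cE\ne0$, conditions {\rm(a)} and {\rm(b)} hold for $t=0$, and {\rm(c)}, {\rm(d)}, {\rm(e)} hold.
\item For every finite $p\colon X\to\bP^n$ with $p^*\cO_{\bP^n}(1)\cong\cO_X(h)$, the sheaf $p_*\cE$ is an $\cO_{\bP^n}(1)$--instanton sheaf having defect $\delta$ and quantum number $k$.
\item The conclusion of {\rm(3)} holds for at least one such $p$.
\end{enumerate}
\end{theorem}

The proof in \cite{AC} has two ingredients. The implication $(4)\Rightarrow(1)$ goes through the Beilinson monads of \cite[Proposition 3.2]{AC}. These can simply be left out, because the comparison of cohomology used there for $(1)\Rightarrow(3)$ works in both directions.

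The substantial implication is $(2)\Rightarrow(1)$. One has to show that the vanishing of the higher cohomology groups spreads to larger twists, and that the vanishing of the lower ones spreads to smaller twists. In \cite[Proposition 2.1]{AC} this is done by induction on $n$, restricting to general divisors which avoid the associated points of the sheaf. On projective spaces both statements had been deduced by Eisenbud and Schreyer from the Tate resolution \cite[Proposition 3.3]{ES}. Totaro \cite[Lemma 3.2]{To} has an elementary proof of the first statement, by a descending induction in which the sheaf is replaced with its tensor product with a kernel bundle. In our setting the second statement does not follow from the first by Serre duality, since $X$ may be singular and $\cE$ need not be locally free.

We read the two statements off the two ends of one Koszul complex. The device is classical: at the right end it is the usual proof of Mumford's regularity lemma (see \cite[Section 1.8 and Appendix B]{La}). The simplification lies in using the left end as well, after which nothing else is needed. Section \ref{sPrel} contains this argument and Section \ref{sMain} completes the proof of Theorem \ref{tMain}.

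The remaining sections treat the other three general theorems of \cite{AC}. We do not discuss the results of that paper on special varieties. For an $h$--instanton sheaf $\cE$ with defect $\delta$, put
$$
v(\cE):=\min\{\,t\in\bZ\mid h^0\big(\cE(th)\big)\ne0\,\},\qquad
w(\cE):=h^1\big(\cE((\delta-1)h)\big)+\delta .
$$
In Section \ref{sResolution} we apply the same chase in the middle of the Koszul complex.

\begin{theorem}[cf. {\cite[Theorem 1.5]{AC}}]
\label{tResolution}
Let $\cO_X(h)$ be an ample line bundle on a projective scheme $X$ of dimension $n\ge1$, generated by a subspace $V\subseteq H^0\big(\cO_X(h)\big)$ of dimension $N+1$. Put $S:=\mathrm{Sym}(V)$.

For every $h$--instanton sheaf $\cE$, the minimal free resolution $F_\bullet$ of the $S$--module $H^0_*\big(\cE\big)$ satisfies $F_p=0$ for $p\ge N$, and
$F_p\cong\bigoplus_{q=v(\cE)}^{w(\cE)}S(-p-q)^{\oplus\beta_{p,q}}$ for suitable integers $\beta_{p,q}\ge0$.
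\end{theorem}

In \cite{AC} this is obtained for very ample $\cO_X(h)$, by means of Beilinson monads, the Eagon--Northcott complex and the Horrocks splitting criterion.

The next result is proved in \cite{AC} by induction through smooth divisors, so that it requires either characteristic $0$ or a very ample $\cO_X(h)$. In Section \ref{sSlope} we count the roots of a polynomial instead, and this restriction disappears.

\begin{theorem}[cf. {\cite[Theorem 1.6]{AC}}]
\label{tSlope}
Let $\cO_X(h)$ be an ample and globally generated line bundle on an $n$--fold $X$, where $n\ge1$, and let $\delta\in\{0,1\}$.

Let $\cE\ne0$ be a vector bundle satisfying {\rm(a)} and {\rm(b)} for $t=0$, condition {\rm(c)}, and
$\delta h^1\big(\cE(-h)\big)=\delta h^{n-1}\big(\cE((\delta-n)h)\big)$.
Then $\cE$ is an $h$--instanton bundle with defect $\delta$ exactly when
\begin{equation}
\label{Slope}
c_1(\cE)h^{n-1}=\frac{\rk(\cE)}2\big((n+1-\delta)h^n+K_Xh^{n-1}\big).
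\end{equation}
\end{theorem}

Finally, in Section \ref{sMonad} we derive the description by monads from Theorem \ref{tMain}. Here the method is the same as in \cite{AC}, namely Horrocks' killing of cohomology by extensions (see \cite{BH}). It is quoted there from \cite{JVM}, and we carry it out directly.

\begin{theorem}[cf. {\cite[Theorem 1.7]{AC}}]
\label{tMonad}
Let $\cO_X(h)$ be an ample and globally generated line bundle on an $n$--fold $X$. Suppose that $n\ge3$ and that $\cO_X$ is an aCM bundle.

Given a vector bundle $\cE\ne0$, an integer $k\ge0$ and $\delta\in\{0,1\}$, put $a:=\delta h^{n-1}\big(\cE(-nh)\big)$, $c:=\delta h^1\big(\cE\big)$ and
$$
\cA:=\omega_X((n-\delta)h)^{\oplus k}\oplus\omega_X((n+1-\delta)h)^{\oplus a},\qquad
\cC:=\cO_X(h)^{\oplus k}\oplus\cO_X^{\oplus c}.
$$
Then $\cE$ is an $h$--instanton bundle with defect $\delta$ and quantum number $k$ if and only if it satisfies {\rm(a)} for $t=0$ and is the cohomology of a monad
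\begin{equation}
\label{Monad}
0\longrightarrow\cA\longrightarrow\cB\longrightarrow\cC\longrightarrow0
\end{equation}
in which $\cB$ is an aCM bundle with
\begin{gather}
\label{B0}
h^0\big(\cB(-h)\big)=kh^0\big(\omega_X((n-1-\delta)h)\big)+ah^0\big(\omega_X((n-\delta)h)\big),\\
\label{Bn}
h^n\big(\cB((\delta-n)h)\big)=kh^0\big(\omega_X((n-1-\delta)h)\big)+ch^0\big(\omega_X((n-\delta)h)\big),\\
\label{Bchi}
\delta\Delta(\cB)=\delta(c-a)\Delta(\cO_X),
\end{gather}
where $\Delta(\cF):=\chi(\cF)-(-1)^n\chi(\cF(-nh))$.
\end{theorem}

None of the proofs below uses a result of \cite{AC}, \cite{ES} or \cite{To}.

\section{Notation and a diagram chase}
\label{sPrel}
The ground field $\field$ is algebraically closed, of any characteristic. An {\sl $n$--fold} is a smooth integral projective scheme of dimension $n$, and $\omega_X=\cO_X(K_X)$ is its canonical bundle. We write $H^i_*\big(\cF\big):=\bigoplus_{t\in\bZ}H^i\big(\cF(th)\big)$. Cohomology is zero in negative degrees and in degrees larger than $\dim(X)$.

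A coherent sheaf $\cF$ is {\sl $m$--regular} if $h^i\big(\cF((m-i)h)\big)=0$ for $i\ge1$. A vector bundle $\cF$ on an $n$--fold is {\sl aCM} if $H^i_*\big(\cF\big)=0$ for $0<i<n$. A {\sl monad} is a three--term complex which is exact except possibly in the middle.

Let $\cO_X(h)$ be generated by a space $W$ of global sections, and put $r:=\dim(W)$. For any coherent sheaf $\cF$, contraction with $W\otimes\cO_X(-h)\to\cO_X$ defines the Koszul complex
\begin{equation}
\label{Koszul}
0\to\wedge^rW\otimes\cF(-rh)\to\dots\to\wedge^2W\otimes\cF(-2h)\to W\otimes\cF(-h)\to\cF\to0 .
\end{equation}
It is exact whatever $\cF$ is: on the open set where $s\in W$ does not vanish, exterior multiplication by $s\otimes s^{-1}$ is a contracting homotopy. Its terms are sums of copies of consecutive twists of $\cF$, and each of the two end terms is a single copy.

\begin{lemma}
\label{lChase}
Let $\cK^\bullet$ be a bounded exact complex of sheaves and let $i\in\bZ$.

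If $H^{i+j}\big(\cK^{-j-1}\big)=H^{i-j}\big(\cK^{j+1}\big)=0$ for all $j\ge1$, then
$$
H^i\big(\cK^{-1}\big)\longrightarrow H^i\big(\cK^0\big)\longrightarrow H^i\big(\cK^1\big)
$$
is exact. In particular $H^i\big(\cK^0\big)=0$ if the vanishings hold for all $j\ge0$.
\end{lemma}
\begin{proof}
Cut $\cK^\bullet$ into exact sequences $0\to\cZ^p\to\cK^p\to\cZ^{p+1}\to0$. By hypothesis their connecting maps give chains
\begin{gather*}
H^{i+1}\big(\cZ^{-1}\big)\hookrightarrow H^{i+2}\big(\cZ^{-2}\big)\hookrightarrow\cdots,\qquad
\cdots\twoheadrightarrow H^{i-2}\big(\cZ^{3}\big)\twoheadrightarrow H^{i-1}\big(\cZ^{2}\big).
\end{gather*}
As $\cK^\bullet$ is bounded, all these groups are zero. So $H^i\big(\cK^{-1}\big)\to H^i\big(\cZ^0\big)$ is surjective and $H^i\big(\cZ^1\big)\to H^i\big(\cK^1\big)$ is injective. Since $H^i\big(\cZ^0\big)\to H^i\big(\cK^0\big)\to H^i\big(\cZ^1\big)$ is exact, we are done.
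\end{proof}

\begin{proposition}
\label{pSpread}
Let $\cO_X(h)$ be a globally generated line bundle on a projective scheme $X$, let $\cF$ be a coherent sheaf and let $m,d\in\bZ$.
\begin{enumerate}
\item If $h^i\big(\cF((d-i)h)\big)=0$ for all $i\ge m$, this remains true when $d$ is increased.
\item If $h^i\big(\cF((d-i)h)\big)=0$ for all $i\le m$, this remains true when $d$ is decreased.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), fix $i\ge m$ and twist \eqref{Koszul} so that its last term is $\cK^0=\cF((d+1-i)h)$. For $j\ge0$, the sheaf $\cK^{-j-1}$ is a sum of copies of $\cF((d-(i+j))h)$, and $\cK^{j+1}=0$.

For (2), fix $i\le m$ and twist \eqref{Koszul} so that its first term is $\cK^0=\cF((d-1-i)h)$. For $j\ge0$, the sheaf $\cK^{j+1}$ is a sum of copies of $\cF((d-(i-j))h)$, and $\cK^{-j-1}=0$.

In both cases $H^i\big(\cK^0\big)=0$ by Lemma \ref{lChase}.
\end{proof}

\section{Instanton sheaves on arbitrary projective schemes}
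\label{sMain}

\begin{proof}[Proof of Theorem \ref{tMain}]
Conditions (a) and (b) say that $h^i\big(\cE((d-i)h)\big)=0$ in the two regions
\begin{equation}
\label{Regions}
\{\,i\le\max\{0,n-2\},\ d\le-1\,\},\qquad\{\,i\ge\min\{2,n\},\ d\ge\delta\,\}.
\end{equation}
The case $t=0$ is the vanishing along the edge $d=-1$ of the first region and the edge $d=\delta$ of the second. Hence $(1)\Leftrightarrow(2)$ by Proposition \ref{pSpread}.

Let $p$ be as in (3). Since $p$ is finite, $p_*\cE$ is coherent, it is zero if and only if $\cE$ is, and
\begin{equation}
\label{Push}
H^i\big((p_*\cE)(t)\big)\cong H^i\big(\cE(th)\big)\qquad\text{for all $i,t\in\bZ$}
\end{equation}
(see \cite[Exercises II.5.1(d) and III.4.1]{Ha}). Conditions (a)--(e) involve only $n$ and the dimensions of these groups. So (1) holds for $\cE$ if and only if it holds for $p_*\cE$.

To conclude that $(1)\Leftrightarrow(3)\Leftrightarrow(4)$ we only need one such $p$ to exist. As $\field$ is infinite and $\cO_X(h)$ is globally generated, we can pick sections $s_0,\dots,s_n$, none of which vanishes identically on an irreducible component of the common zero set of the previous ones. The dimension of that set drops at each step, so the sections have no common zero and define $p\colon X\to\bP^n$. On each fibre $\cO_X(h)$ is both ample and trivial. Thus the projective morphism $p$ has finite fibres, hence it is finite.
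\end{proof}

\begin{remark}
\label{rTable}
Suppose only that $\cE$ satisfies (a) and (b) for $t=0$, and (c). The first paragraph of the proof still gives the vanishing in the regions \eqref{Regions}. With (c), it follows that $H^i_*\big(\cE\big)=0$ for $2\le i\le n-2$ and that
\begin{gather*}
\chi(\cE(th))=0\quad\text{for }\delta-n<t<-1,\\
\chi(\cE(-h))=-h^1\big(\cE(-h)\big),\qquad
\chi(\cE((\delta-n)h))=(-1)^{n-1}h^{n-1}\big(\cE((\delta-n)h)\big).
\end{gather*}
\end{remark}

\section{Regularity and resolutions of instanton sheaves}
\label{sResolution}
We first record what Lemma \ref{lChase} says when $\cK^0=\cF(h)$ is the last term of a twist of \eqref{Koszul}.

\begin{lemma}
\label{lMult}
Let $\cO_X(h)$ be a line bundle on a projective scheme $X$, generated by $W\subseteq H^0\big(\cO_X(h)\big)$.

If $\cF$ is coherent and $h^{i+j}\big(\cF(-jh)\big)=0$ for all $j\ge1$, then the multiplication $W\otimes H^i\big(\cF\big)\to H^i\big(\cF(h)\big)$ is surjective.\qed
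\end{lemma}

In particular we recover Mumford's result that a $0$--regular sheaf $\cG$ on $\bP^N$ is globally generated. Indeed $H^0\big(\cG\big)$ generates $\bigoplus_{t\ge0}H^0\big(\cG(t)\big)$ by Proposition \ref{pSpread} and Lemma \ref{lMult}, and $\cG(t)$ is globally generated for $t\gg0$.

For instanton sheaves the following bound is \cite[Proposition 5.1]{AC}, and \cite[Corollary 3.3]{CMR} when $\delta=0$. Passing to a projective bundle, as we do in the proof, is a standard substitute for determinantal complexes which goes back to Kempf (see \cite[Appendix B]{La}).

\begin{proposition}
\label{pRegularity}
Let $\cF$ be a coherent sheaf on $\bP^N$, where $N\ge1$.

If $h^i\big(\cF(-i)\big)=0$ for $i\ge2$, then $\cF$ is $g$--regular for $g:=h^1\big(\cF(-1)\big)$.
\end{proposition}
\begin{proof}
We may assume $g\ge1$. By Proposition \ref{pSpread} we only have to prove that $H^1\big(\cF(g-1)\big)=0$. Put $U:=H^1\big(\cF(-1)\big)$ and $S_t:=H^0\big(\cO_{\bP^N}(t)\big)$. The identity in $\mathrm{End}(U)\cong\Ext^1\big(U\otimes\cO_{\bP^N}(1),\cF\big)$ defines an extension
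$$
0\longrightarrow\cF\longrightarrow\cG\longrightarrow U\otimes\cO_{\bP^N}(1)\longrightarrow0
$$
whose connecting map $U\to H^1\big(\cF(-1)\big)$ is bijective. Since $h^i\big(\cO_{\bP^N}(1-i)\big)=0$ for $i\ge1$, the sheaf $\cG$ is $0$--regular. Hence it is globally generated and $H^1\big(\cG(g-1)\big)=0$. Therefore $H^1\big(\cF(g-1)\big)$ is the cokernel of $H^0\big(\cG(g-1)\big)\to U\otimes S_g$. Letting $W\subseteq U\otimes S_1$ be the image of $H^0\big(\cG\big)$, it suffices to show that
\begin{equation}
\label{Onto}
W\otimes S_{g-1}\longrightarrow U\otimes S_g
\end{equation}
is surjective.

Let $Y:=\bP^N\times\bP^{g-1}$, where the second factor parametrizes the one--dimensional quotients of $U$. As $W$ generates $U\otimes\cO_{\bP^N}(1)$, it generates $\cO_Y(1,1)$, and \eqref{Onto} is the multiplication $W\otimes H^0\big(\cO_Y(g-1,0)\big)\to H^0\big(\cO_Y(g,1)\big)$. By Lemma \ref{lMult} it is surjective if $H^j\big(\cO_Y(g-1-j,-j)\big)=0$ for all $j\ge1$.

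Now $\cO_{\bP^{g-1}}(-j)$ has cohomology only if $j\ge g$, and then only in degree $g-1$. For such $j$, the sheaf $\cO_{\bP^N}(g-1-j)$ has cohomology only if $j\ge N+g$, and then only in degree $N$. In that case the total degree $N+g-1$ is less than $j$. The K\"unneth formula gives the required vanishing.
\end{proof}

We now compute Betti numbers as Koszul cohomology, following Green \cite{Gr}.

\begin{proof}[Proof of Theorem \ref{tResolution}]
The morphism $X\to\bP^N$ defined by $V$ is finite. As in \eqref{Push}, the twists of the direct image $\cF$ of $\cE$ have the same cohomology as those of $\cE$. Proposition \ref{pRegularity} applies to $\cF(\delta)$, so $\cF$ is $w(\cE)$--regular.

The graded module $M:=H^0_*\big(\cE\big)=H^0_*\big(\cF\big)$ is zero in negative degrees, so it has a minimal free resolution $F_\bullet$. The multiplicity $\beta_{p,q}$ of $S(-p-q)$ in $F_p$ is the dimension of $\Tor_p^S(M,\field)_{p+q}$, which is the middle homology of
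$$
\wedge^{p+1}V\otimes M_{q-1}\longrightarrow\wedge^pV\otimes M_q\longrightarrow\wedge^{p-1}V\otimes M_{q+1}.
$$
Thus $\beta_{p,q}$ is finite, and it is zero for $q<v(\cE)$.

These three terms are the global sections of $\cK^{-1}\to\cK^0\to\cK^1$, where $\cK^j:=\wedge^{p-j}V\otimes\cF(q+j)$ is the Koszul complex of $\cF(p+q)$. By Lemma \ref{lChase} with $i=0$, we have $\beta_{p,q}=0$ as soon as
$$
\wedge^{p+j+1}V\otimes H^j\big(\cF(q-1-j)\big)=0\qquad\text{for all $j\ge1$.}
$$
The first factor vanishes if $p\ge N$. The second vanishes if $q>w(\cE)$, because $\cF$ is then $(q-1)$--regular by Proposition \ref{pSpread}.
\end{proof}

\section{The slope of instanton bundles on $n$--folds}
\label{sSlope}
The slope of an Ulrich bundle can be read off its Hilbert polynomial, whose roots are $-1,\dots,-n$. For an instanton bundle too few roots are known, so we compare the Hilbert polynomial with its reflection under the involution
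$$
\sigma(t):=\delta-n-1-t .
$$

\begin{proof}[Proof of Theorem \ref{tSlope}]
Put $P(t):=\chi(\cE(th))$ and $Q(t):=P(t)-(-1)^nP(\sigma(t))$, so that
\begin{equation}
\label{Parity}
Q(\sigma(t))=(-1)^{n-1}Q(t).
\end{equation}
The Hirzebruch--Riemann--Roch formula $\chi(\cF)=\int_X\mathrm{ch}(\cF)\,\mathrm{td}(T_X)$, valid in every characteristic (see \cite[Corollary 15.2.1]{Fu}), gives
$$
P(t)=\rk(\cE)h^n\frac{t^n}{n!}+\Big(c_1(\cE)-\frac{\rk(\cE)}2K_X\Big)h^{n-1}\frac{t^{n-1}}{(n-1)!}+\cdots,
$$
where the dots stand for terms of lower degree. Hence
$$
Q(t)=\Big(2c_1(\cE)h^{n-1}-\rk(\cE)\big((n+1-\delta)h^n+K_Xh^{n-1}\big)\Big)\frac{t^{n-1}}{(n-1)!}+\cdots,
$$
and \eqref{Slope} says that the coefficient of $t^{n-1}$ in $Q$ is zero.

The interval $\delta-n<t<-1$ is stable under $\sigma$, which exchanges its endpoints. By Remark \ref{rTable}, $Q$ vanishes at the integers in this interval, and
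$$
Q(-1)=h^{n-1}\big(\cE((\delta-n)h)\big)-h^1\big(\cE(-h)\big).
$$
If $\delta=0$, the only condition of Definition \ref{dInstanton} still in question is (d), that is $Q(-1)=0$. If $\delta=1$, then (d) is assumed, so $Q(-1)=Q(1-n)=0$, and the only condition in question is (e), that is $Q(0)=0$. In both cases $Q$ vanishes at all integers $-n<t<\delta-1$, and $\cE$ is an instanton bundle with defect $\delta$ if and only if $Q(\delta-1)=0$.

If $Q(\delta-1)=0$, then $Q(-n)=0$ by \eqref{Parity}. So $Q$ vanishes at the $n+\delta$ integers $-n,\dots,\delta-1$. Its degree is less than $n$, hence $Q=0$ and \eqref{Slope} holds.

Conversely, assume \eqref{Slope} and suppose $Q\ne0$. Comparing leading coefficients in \eqref{Parity} gives $\deg(Q)\equiv n-1\pmod2$, hence $\deg(Q)\le n-3$. This is impossible, because $Q$ has at least $n-2$ roots. So $Q=0$, and in particular $Q(\delta-1)=0$.
\end{proof}

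\section{Monads for instanton bundles on aCM $n$--folds}
\label{sMonad}
Let $X$ be as in Theorem \ref{tMonad}. For a vector bundle $\cF$ put $\cF^D:=\cF^\vee\otimes\omega_X((n+1-\delta)h)$, a twist of the Ulrich dual used in \cite{AC}. Then $\cF^{DD}\cong\cF$, and Serre duality reads
\begin{equation}
\label{Dual}
h^i\big(\cF^D(th)\big)=h^{n-i}\big(\cF(\sigma(t)h)\big).
\end{equation}
Thus $\cF\mapsto\cF^D$ preserves aCM bundles and each of the conditions (a)--(e). Note that $\cA^D\cong\cO_X(h)^{\oplus k}\oplus\cO_X^{\oplus a}$, and that $\cA$ and $\cC$ are aCM.

\begin{proof}[Proof of Theorem \ref{tMonad}]
Suppose first that $\cE$ satisfies (a) for $t=0$ and is the cohomology of a monad \eqref{Monad} with $\cB$ aCM. We claim that (b) for $t=0$ and (c) hold, and that (d) and (e) together are equivalent to \eqref{B0}, \eqref{Bn} and \eqref{Bchi}.

The monad splits into exact sequences of vector bundles
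$$
0\to\cA\to\cU\to\cE\to0,\qquad0\to\cU\to\cB\to\cC\to0 .
$$
The first gives $H^0\big(\cU(-h)\big)\cong H^0\big(\cA(-h)\big)$ and $H^i_*\big(\cU\big)\cong H^i_*\big(\cE\big)$ for $1\le i\le n-2$. The second then gives $H^i_*\big(\cE\big)=0$ for $2\le i\le n-2$, the inequality $h^1\big(\cE(-2h)\big)\le h^0\big(\cC(-2h)\big)=0$, and an exact sequence
$$
0\longrightarrow H^0\big(\cA(-h)\big)\longrightarrow H^0\big(\cB(-h)\big)\longrightarrow\field^{\oplus k}\longrightarrow H^1\big(\cE(-h)\big)\longrightarrow0 .
$$
So \eqref{B0} is equivalent to $h^1\big(\cE(-h)\big)=k$.

The bundle $\cE^D$ is the cohomology of $\cC^D\to\cB^D\to\cA^D$, a monad of the same shape with $a$ and $c$ exchanged. By the argument just given and \eqref{Dual}, $h^{n-1}\big(\cE((\delta-n+1)h)\big)=0$, and \eqref{Bn} is equivalent to $h^{n-1}\big(\cE((\delta-n)h)\big)=k$.

If $\delta=1$, then $\Delta(\cF)=\chi(\cF)-\chi(\cF^D)=-\Delta(\cF^D)$. By additivity
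$$
\Delta(\cB)=\Delta(\cE)+\Delta(\cC)-\Delta(\cA^D)=\Delta(\cE)+(c-a)\Delta(\cO_X),
$$
so \eqref{Bchi} is equivalent to (e). If $\delta=0$ both conditions are empty. This proves the claim.

By the claim and Theorem \ref{tMain}, it only remains to construct a monad \eqref{Monad} with $\cB$ aCM for a given instanton bundle $\cE$. The module $H^1_*\big(\cE\big)$ over $H^0_*\big(\cO_X\big)$ is zero in degrees at most $-2$ by (b). By Lemma \ref{lMult} and \eqref{Regions} it is generated in degrees at most $\delta-1$. Hence it is generated by $k$ elements of degree $-1$ and $c$ elements of degree $0$. These form a class in $\Ext^1\big(\cC,\cE\big)$, that is, an extension
$$
0\longrightarrow\cE\longrightarrow\cG\longrightarrow\cC\longrightarrow0
$$
for which $H^0_*\big(\cC\big)\to H^1_*\big(\cE\big)$ is surjective. Using Remark \ref{rTable} we get $H^i_*\big(\cG\big)=0$ for $1\le i\le n-2$, that is, $H^i_*\big(\cG^D\big)=0$ for $2\le i\le n-1$.

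Since $n\ge3$ and $\cC^D$ is aCM, the modules $H^1_*\big(\cG^D\big)$ and $H^1_*\big(\cE^D\big)$ are isomorphic. As $\cE^D$ is an instanton bundle too, they are generated by $k$ elements of degree $-1$ and $\delta h^1\big(\cE^D\big)=a$ elements of degree $0$. As before, these give an extension
$$
0\longrightarrow\cG^D\longrightarrow\cB^D\longrightarrow\cA^D\longrightarrow0,
$$
which defines a bundle $\cB$ with $H^i_*\big(\cB^D\big)=0$ for $1\le i\le n-1$. Thus $\cB$ is aCM and $0\to\cA\to\cB\to\cG\to0$ is exact. Composing $\cB\to\cG$ with $\cG\to\cC$, we obtain a monad \eqref{Monad} whose cohomology is $\ker(\cG\to\cC)\cong\cE$.
\end{proof}

\end{document}
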